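\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\operatorname{haus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Error Bounds for Metric Linear Operators on Continuous Set-Valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
Dyn, Farkhi and Mokhov proved that metric analogues of linear approximation operators approximate continuous set-valued functions of bounded variation. We drop the assumption of bounded variation. For every sample-based operator reproducing constants and every concave modulus of continuity, we determine the worst-case error up to an absolute constant. We also characterize the sequences of operators whose metric analogues converge for all continuous set-valued functions. The Bernstein operators are not among them: their critical H\"older exponent is $1/2$ for general images, and $1/4$ for convex images in dimension at least two. In both cases we find the exact order of the error for every modulus. Metric interpolation at Chebyshev nodes, in contrast, satisfies the Dini--Lipschitz theorem.

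\medskip\noindent\textbf{Key words:} set-valued functions, metric chains, metric linear operators, lower bounds, successive projections, Bernstein operators, polynomial interpolation.

\noindent\textbf{Mathematics Subject Classification 2020:} 26E25, 41A25, 41A35, 41A36}

\section{Introduction}

This paper concerns the approximation of continuous set-valued functions (SVFs) with compact images in $\R^n$ from their samples. Operators built on Minkowski sums are unsuitable when the images are not convex \cite{Vitale}. Extending Artstein's piecewise linear interpolant \cite{Artstein}, Dyn, Farkhi and Mokhov \cite{DFM} associated with each operator $\sum_i c_i(x)f(x_i)$ a metric analogue, which applies it to all metric chains through the samples. Their main result bounds the error, for a continuous SVF of bounded variation, by the modulus of continuity of its variation function. Without bounded variation they treat only a restricted class of operators on uniform partitions, and this class excludes the Bernstein operators.

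The theory was developed further in the book \cite{Book}. It was extended to discontinuous SVFs of bounded variation \cite{BDFM19}, to Fourier sums \cite{BDFM21} and to integral operators \cite{BDFM22,BDFM23}. Interpolation at Chebyshev nodes is known to have error $O(\log N/N)$ for Lipschitz SVFs; see \cite{DLM}, where this is attributed to \cite{Book}. As far as we know, the available estimates for non-local operators all assume bounded variation, and it was not known what happens without it.

We answer this question. Theorem~\ref{thm:main} gives an explicit expression which is equivalent, with absolute constants, to the largest error over the SVFs with a given modulus of continuity $\omega$. The nodes, the signs of the coefficients and the dimension are arbitrary. Theorem~\ref{thm:crit} gives a necessary and sufficient condition for convergence on all continuous SVFs. In both theorems the upper estimate is elementary, and the work lies in the converse. For convex images Theorem~\ref{thm:convex} gives a smaller bound, which is again sharp.

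For the Bernstein operators, $\omega(t)=t^\alpha$ and a fixed $x\in(0,1)$, the resulting exact orders are
\[
\begin{array}{l|ccc}
 & \alpha<1/2 & \alpha=1/2 & \alpha>1/2\\ \hline
\text{compact images, } n\ge1 & N^{1/2-\alpha} & 1 & N^{1/2-\alpha}\\
\text{convex images, } n\ge2 & N^{1/4-\alpha} & N^{-1/4}\sqrt{\log N} & N^{-\alpha/2}
\end{array}
\]
We also show that bounded variation in the theorem of \cite{DFM} cannot be replaced by bounded $p$-variation for any $p>1$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:chains} constructs sets which force metric chains to move in a prescribed way, and Section~\ref{sec:main} uses them to prove the two general theorems. Section~\ref{sec:convex} deals with convex images. Applications to classical operators are collected in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We use the following notation.

\noindent$\bullet$ $K(\R^n)$ is the space of nonempty compact subsets of Euclidean $\R^n$, with the Hausdorff distance $\haus$. The points of $B$ nearest to $y$ are the projections of $y$ on $B$, and they form the set $\Pi_B(y)$. A pair $(y,z)\in A\times B$ is a \emph{metric pair} if $z\in\Pi_B(y)$ or $y\in\Pi_A(z)$. In this case $|y-z|\le\haus(A,B)$.

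\noindent$\bullet$ $\omega:[0,\infty)\to[0,\infty)$ is continuous, concave and nondecreasing, with $\omega(0)=0$ and $\omega\not\equiv0$. The class $H^\omega$ consists of all $F:[a,b]\to K(\R^n)$ with
\[ \haus(F(s),F(t))\le\omega(|s-t|),\qquad s,t\in[a,b]. \]
Every continuous SVF lies in such a class. Its own modulus of continuity is denoted by $\omega(F,\cdot)$.

\noindent$\bullet$ $c,C$ are positive absolute constants, and $C_n$ depends only on $n$. Their values may change from line to line. We write $y_\pm=\max(\pm y,0)$ and $\Delta u_i=u_{i+1}-u_i$.

\noindent$\bullet$ For nodes $\chi=\{x_0<\dots<x_N\}\subset[a,b]$ we put $\delta_i=x_{i+1}-x_i$ and $|\chi|=\max_i\delta_i$. An \emph{operator} always has the form
\[ A(f,x)=\sum_{i=0}^N c_i(x)f(x_i),\qquad \sum_{i=0}^N c_i(x)=1. \]
Without the last condition the error is unbounded already on constant functions. The operator is positive if all $c_i(x)\ge0$.

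\noindent$\bullet$ For fixed $x$ we write $c_i=c_i(x)$ and
\[ Lu=\sum_i c_iu_i,\qquad P_i=\sum_{l\le i}c_l,\qquad Q_i=\sum_{l>i}c_l=1-P_i . \]
Summation by parts gives, for every $j$,
\begin{equation}\label{abel}
Lu=u_j-\sum_{i<j}P_i\,\Delta u_i+\sum_{j\le i<N}Q_i\,\Delta u_i .
\end{equation}

\begin{defin}[\cite{DFM}]\label{def:chain}
A vector $f=(f_0,\dots,f_N)$ with $f_i\in F_i$ is a \textbf{metric chain} of $F_0,\dots,F_N$, \textbf{generated at} $j$, if $f_{i+1}\in\Pi_{F_{i+1}}(f_i)$ for $j\le i<N$ and $f_{i-1}\in\Pi_{F_{i-1}}(f_i)$ for $0<i\le j$. The set of the values $Lf$ over all chains, generated at any index, is denoted by $\bigoplus_i c_iF_i$. The \textbf{metric analogue} of $A$ is $A^M(F,x)=\bigoplus_i c_i(x)F(x_i)$.
\end{defin}

Later papers use a wider notion of chain, which we discuss in Remark~\ref{rem:wide}. Note that $A^M(\lambda F,x)=\lambda A^M(F,x)$ for $\lambda>0$.

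\begin{lemma}\label{lem:ext}
Let $Z\subset[a,b]$ be closed and nonempty, and let $F:Z\to K(\R^n)$ satisfy $\haus(F(s),F(t))\le\omega(|s-t|)$. Then $F$ has an extension in $H^{3\omega}$ whose images lie in the convex hull of the given ones. If the given images are convex, the new ones can be taken convex.
\end{lemma}
\begin{proof}
Extend $F$ as a constant beyond $\min Z$ and $\max Z$. On a gap $(s_0,s_1)$ of length $\delta$, let $F(s_0+\theta\delta)$ consist of the points $(1-\theta)y+\theta z$, where $(y,z)$ runs over the metric pairs of $F(s_0),F(s_1)$, as in \cite{Artstein}. In the convex case use all pairs. For $s,t\in[s_0,s_1]$ we get $\haus(F(s),F(t))\le|s-t|\,\omega(\delta)/\delta\le\omega(|s-t|)$. For other $s<t$, insert the first and the last point of $Z\cap[s,t]$.
\end{proof}

\section{Metric chains with prescribed motion}\label{sec:chains}

A chain on the line can be pushed in a chosen direction by opening a gap around its current position. The first lemma does this with steps of arbitrary sizes, and keeps all the other chains under control.

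\begin{lemma}\label{lem:trail}
Let $r_0,\dots,r_{N-1}\ge0$, $p_l=\sum_{i<l}r_i$, $q_i=p_i-2r_i$ and $M\ge p_N$. Define
\[ G_0=[0,M],\qquad G_{i+1}=\bigl(G_i\setminus(q_i,p_{i+1})\bigr)\cup\{q_i\}, \]
and put $r_{l,m}=\max_{l\le i<m}r_i$, with $r_{l,l}=0$. Then the following hold.
\begin{itemize}
\item[\rm(a)] $\haus(G_l,G_m)\le3r_{l,m}$ for $l<m$.
\item[\rm(b)] $\min G_l$ is nonincreasing in $l$, and $G_{i+1}=G_i$ if $r_i=0$.
\item[\rm(c)] The chains generated at $0$ are $f_l=\max(f_0,p_l)$, $f_0\in[0,M]$. They satisfy $f_0+\sum_i\beta_i\Delta f_i\ge\sum_i\beta_ir_i$ for all $\beta_i\in[0,1]$.
\item[\rm(d)] For every chain $f$ there is a vector $e$ with
\[ 0\le e_l\le3r_{0,l},\qquad |e_l-e_m|\le4r_{l,m},\qquad 0\le\Delta(f+e)_i\le5r_i . \]
If $f$ is generated at $0$, then $e=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction $[p_l,M]\subset G_l$. Also $\min G_{i+1}=\min(\min G_i,q_i)$. This gives (b).

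(a) A point of $G_m\setminus G_l$ is some $q_i$ with $l\le i<m$, and it is within $2r_i$ of $p_i\in G_l$. For $y\in G_l\setminus G_m$, take the last $i\in[l,m)$ with $y\in(q_i,p_{i+1})$. A later gap containing $q_i$ would contain $y$ too. Hence $q_i\in G_m$, and $|y-q_i|\le3r_i$.

(c) The only projection on $G_{i+1}$ of a point of $[p_i,p_{i+1})$ is $p_{i+1}$, which gives the formula for $f_l$. The inequality holds because $f_l-p_l=(f_0-p_l)_+$ is nonincreasing and drops by at most $f_0$ in total.

(d) Call $i$ a moving step if $f_{i+1}\ne f_i$. At such a step either $f_i\in(q_i,p_{i+1})$ is projected on $G_{i+1}$, or $f_{i+1}=q_i$ is projected on $G_i\ni p_i$. In both cases
\[ p_i-4r_i\le f_i\le p_{i+1},\qquad f_{i+1}\in\{q_i,p_{i+1}\}. \]
Put $g_0=f_0$, $g_{i+1}=p_{i+1}$ at moving steps and $g_{i+1}=g_i$ at the others, and let $e=g-f$. By induction $f_i\le g_i\le\max(f_i,p_i)$. So at a moving step
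\[ 0\le\Delta g_i\le5r_i,\qquad 0\le e_i\le4r_i,\qquad e_{i+1}\in\{0,3r_i\}. \]
Since $e_0=0$ and $e$ changes only at moving steps, the three inequalities follow. For the chains in (c) every moving step ends at $p_{i+1}$, so $e=0$.
\end{proof}

The second lemma produces one continuous SVF which steers the chains of infinitely many operators. Given operators $A_\nu$ with nodes $\chi_\nu$, call a sequence of real vectors $u^\nu$, indexed by these nodes, \emph{slow} if it is uniformly bounded and $\max_i|\Delta u_i^\nu|\to0$. We usually omit $\nu$.

\begin{lemma}\label{lem:steer}
Fix $x$, and suppose that $|\chi_\nu|\to0$ and $\sup_\nu\sum_i|c_i|<\infty$. Let $u$ be slow with entries in $I=[0,1]$, let $j=j_\nu$ be indices, and let $\eta>0$. Then there is a continuous SVF $F$, with $F(t)\subset I=F(x)$ for all $t$, such that
\begin{equation}\label{steer}
\sum_i|c_i|\,|p_i-u_i|<\eta
\end{equation}
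for infinitely many $\nu$. Here $p_j=\min\Pi_{F(x_j)}(u_j)$, and $p$ is the chain of the samples of $F$ generated at $j$ by always taking the smallest projection.
\end{lemma}
\begin{proof}
Pass to a subsequence along which the measures with masses $|c_i|$ at $x_i$ converge weakly to a measure $\mu$. Let $\mu_c$ be its non-atomic part. Choose a finite set $Z\ni x$ such that the atoms of $\mu$ outside $Z$ have total mass less than $\eta/2$. We construct continuous SVFs $F^k$ and increasing closed sets $O_k$, disjoint from $Z$, such that $\mu_c(O_k)<\eta/2$ and $F^k=I$ outside $O_k$. In particular $\mu(O_k)<\eta$. Start with $F^0\equiv I$ and $O_0=\emptyset$.

At stage $k$ write $O=O_{k-1}$ and $\eps=2^{-k}$. For a given $\nu$, visit the nodes outwards from $x_j$ in both directions. At $x_i$, let $y$ be the preceding entry of $p$, with $y=u_j$ if $i=j$. If $x_i\in O\cup Z$, let $p_i$ be the smallest projection of $y$ on $F^{k-1}(x_i)$. Otherwise call $x_i$ free, and let $p_i$ be the point of $[y-\eps,y+\eps]$ nearest to $u_i$. Let $S_i$ be $I$ with the open interval between $p_i$ and $y-2(p_i-y)$ removed. Then $\Pi_{S_i}(y)=\{p_i\}$ and $\haus(S_i,I)\le3\eps$.

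For large $\nu$ we have $s:=\max_i|\Delta u_i|\le\eps/4$, and no two consecutive nodes lie in $Z$. Consider the lag $\rho=|p_i-u_i|\le1$. A step to a free node changes it to at most $(\rho+s-\eps)_+$, and a step to a node of $Z$ to at most $\rho+s$. So two consecutive steps outside $O$ change it to at most $\max(\rho-\eps/2,s)$. The initial lag is zero unless $x_j\in O$. Therefore the lag is at most $2s$, except at nodes within distance $(4/\eps+2)|\chi_\nu|$ of $O$. As $O$ is closed, weak convergence gives
\[ \limsup_\nu\sum_i|c_i|\,|p_i-u_i|\le\mu(O)<\eta . \]

Fix $\nu=\nu_k>\nu_{k-1}$ satisfying (\ref{steer}). Surround the free nodes by disjoint intervals $\{t\in[a,b]:|t-x_i|\le\delta\}$ which miss $O\cup Z$. Take $\delta$ so small that their union $O_k$ with $O$ has $\mu_c(O_k)<\eta/2$. On these intervals put
\[ F^k(t)=\{z\in I:\ \dist(z,S_i)\le3\eps|t-x_i|/\delta\}, \]
and put $F^k=F^{k-1}$ elsewhere. Then $F^k$ is continuous and within $3\cdot2^{-k}$ of $F^{k-1}$. The uniform limit $F$ agrees with $F^k$ on $O_k\cup Z\supset\chi_{\nu_k}$, so it has the required properties.
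\end{proof}

\section{Approximation by metric linear operators}\label{sec:main}

For an operator $A$ and a point $x$, define
\[ T_j=\sum_{i<j}|P_i|\,\omega(\delta_i)+\sum_{j\le i<N}|Q_i|\,\omega(\delta_i),\qquad
\Lambda=\min_{0\le j\le N}\bigl\{\omega(|x-x_j|)+T_j\bigr\}. \]

\begin{theorem}\label{thm:main}
For every $n\ge1$, every operator $A$, every $\omega$ and every $x\in[a,b]$,
\[ 10^{-4}\,\Lambda\ \le\ \sup_{F\in H^\omega}\haus\bigl(A^M(F,x),F(x)\bigr)\ \le\ \Lambda . \]
\end{theorem}
\begin{proof}
Let $d_i=\haus(F(x_i),F(x_{i+1}))$. Every chain has $|\Delta f_i|\le d_i$, and every point of $F(x_j)$ lies on a chain. So (\ref{abel}) gives, for any SVF $F$ and any $j$,
\begin{equation}\label{upper}
\haus\bigl(A^M(F,x),F(x)\bigr)\le\haus(F(x_j),F(x))+\sum_{i<j}|P_i|d_i+\sum_{i\ge j}|Q_i|d_i .
\end{equation}
This proves the upper bound.

For the lower bound it suffices to take $n=1$. Let $E$ be the supremum and fix $\eps>6E$. Write $w_i=\omega(\delta_i)$ and $w_{l,m}=\max_{l\le i<m}w_i$, and let $x_k$ be a node nearest to $x$.

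\emph{Step 1: test data.} Suppose that $\haus(F_l,F_m)\le\lambda w_{l,m}$ for all $l<m$. Put $F(x_l)=F_l$ and $F(x)=F_k$. Since $w_{l,m}\le\omega(x_m-x_l)$ and $|x_l-x_k|\le2|x_l-x|$, Lemma~\ref{lem:ext} extends $F$ to a member of $H^{6\lambda\omega}$. Hence
\begin{equation}\label{test}
\haus\Bigl(\bigoplus_i c_iF_i,\,F_k\Bigr)\le\lambda\eps .
\end{equation}
In particular $|Lu-u_k|\le\lambda\eps$ for real vectors with $|u_l-u_m|\le\lambda w_{l,m}$. A vector with a single jump gives
\begin{equation}\label{jump}
|P_i|w_i\le\eps\quad(i<k),\qquad |Q_i|w_i\le\eps\quad(i\ge k).
\end{equation}

\emph{Step 2: the $P_i$ nearly lie in $[0,1]$.} Use Lemma~\ref{lem:trail} with $r_i=w_i$ if $Q_i<0$, and $r_i=0$ otherwise. Put $z_l=\min G_l$. By (\ref{abel}) with $j=0$ and part (b), we have $Lp=-\sum_i(Q_i)_-w_i$ and $Lz\ge0$. Apply (\ref{test}) with $\lambda=3$, first to the sets $G_l$, of which $p$ is a chain, and then to $z$:
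\[ Lp\ge z_k-3\eps\ge Lz-6\eps\ge-6\eps . \]
Reversing the order of the nodes gives $\sum_i(P_i)_-w_i\le6\eps$ as well. Let $\tilde P_i$ be the point of $[0,1]$ nearest to $P_i$, and let $\tilde Q_i=1-\tilde P_i$. We have shown that
\begin{equation}\label{clamp}
\sum_i|P_i-\tilde P_i|w_i=\sum_i|Q_i-\tilde Q_i|w_i\le12\eps .
\end{equation}

\emph{Step 3: one side is always light.} Put $U_j=\sum_{i<j}\tilde P_iw_i$ and $V_j=\sum_{i\ge j}\tilde Q_iw_i$. We claim that
\begin{equation}\label{light}
\min(U_j,V_j)\le286\eps\qquad\text{for every } j .
\end{equation}
By symmetry assume $j\ge k$. We may also assume $U_j>71\eps$. Let $r_i=w_i$ for $i\ge j$ and $r_i=\theta w_i$ for $i<j$, where $\theta\in(0,1)$ is chosen so that $\sum_{i<j}\tilde P_ir_i=71\eps$. By (\ref{jump}),
\[ r_i\le\tilde P_ir_i+\tilde Q_iw_i\le72\eps\qquad(k\le i<j). \]
Take $F_j=[0,M]$ with $M=\sum_i w_i$. Define $F_j,\dots,F_N$ by Lemma~\ref{lem:trail} with the steps $r_j,\dots,r_{N-1}$, and $F_j,\dots,F_0$ with the steps $r_{j-1},\dots,r_0$. Then (\ref{test}) holds with $\lambda=6$. Since $\min F_k\le0$, some chain $f$ has $Lf\le6\eps$.

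Apply part (d) on both sides of $j$. This gives a vector $e$ with $e_j=0$, $e_k\le216\eps$ and $|e_l-e_m|\le4w_{l,m}$. Thus $Le\le e_k+4\eps$. The vector $g=f+e$ is nonincreasing up to $j$ and nondecreasing afterwards, and $|\Delta g_i|\le5w_i$. By (\ref{abel}) and (\ref{clamp}),
\[ \Sigma:=f_j+\sum_{i<j}\tilde P_i|\Delta g_i|+\sum_{i\ge j}\tilde Q_i|\Delta g_i|\le Lg+60\eps\le70\eps+e_k . \]
If $f$ were generated at an index $\ge j$, then parts (c) and (d) on the left side would give $\Sigma\ge71\eps$ and $e_k=0$, which is impossible. So $f$ is generated at an index $<j$. Now (c) and (d) on the right side give $V_j\le\Sigma\le286\eps$.

\emph{Step 4: conclusion.} Let $l$ be the largest index with $U_l\le286\eps$; it exists because $U_0=0$. If $l=N$, then $T_N\le298\eps$ by (\ref{clamp}). Otherwise $V_{l+1}\le286\eps$ by (\ref{light}), and (\ref{jump}), (\ref{clamp}) give
\[ \min(T_l,T_{l+1})\le U_l+V_{l+1}+\min(\tilde P_l,\tilde Q_l)w_l+12\eps\le585\eps . \]
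So $T_j\le585\eps$ for some $j$. The real function $\varphi(t)=\omega(|t-x|)$ belongs to $H^\omega$. It satisfies $|A(\varphi,x)|\le E$ and $|A(\varphi,x)-\varphi(x_j)|\le T_j$, whence $\omega(|x-x_j|)\le E+T_j$. Therefore $\Lambda\le E+1170\eps$. Letting $\eps\downarrow6E$ we get $\Lambda\le7021E$.
\end{proof}

Theorem~\ref{thm:main} settles convergence uniformly over a class $H^\omega$. Convergence for each individual continuous SVF is governed by
\[ \tau(\eps)=\min_j\,\max\bigl\{|Lu-u_j|:\ 0\le u_i\le1,\ |\Delta u_i|\le\eps\ \text{ for all } i\bigr\}. \]
We call the vectors $u$ in this formula admissible.

\begin{theorem}\label{thm:crit}
Let $n\ge1$ and $x\in[a,b]$, and let $A_\nu$ be operators with $|\chi_\nu|\to0$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $A_\nu^M(F,x)\to F(x)$ for every continuous $F:[a,b]\to K(\R^n)$.
\item[\rm(ii)] $A_\nu(f,x)\to f(x)$ for every continuous real function $f$, and
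\begin{equation}\label{tight}
\lim_{\eps\downarrow0}\ \limsup_{\nu\to\infty}\ \tau_\nu(\eps)=0 .
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Assume (ii), and let the images of $F$ lie in the ball of radius $R$ about $0$. Fix $\eps$, and let $j$ attain the minimum in $\tau_\nu(\eps)$. For large $\nu$ the vector $u_i=\frac12+\langle f_i,v\rangle/(2R)$ is admissible for all chains $f$ and unit vectors $v$. Hence $\haus(A^M_\nu(F,x),F(x_j))\le2R\tau_\nu(\eps)$. The vector $u_i=|x_i-x|/(b-a)$ is admissible too, and $Lu\to0$. Hence $|x_j-x|\le(b-a)\tau_\nu(\eps)+o(1)$. Letting $\nu\to\infty$ and then $\eps\to0$ gives (i).

Assume (i). Then it holds for subsets of a line, so we take $n=1$. Singletons give convergence for real functions, and the Banach--Steinhaus theorem gives $\sup_\nu\sum_i|c_i|<\infty$. Along any subsequence,
\begin{equation}\label{pos}
\liminf Lu\ge0\quad\text{for every slow } u\ge0 .
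\end{equation}
Indeed, otherwise we may assume that $0\le u\le1$ and $Lu\le-2\eta<0$. Lemma~\ref{lem:steer} then yields $F$ with $F(x)=[0,1]$ and $Lp<-\eta$ infinitely often, contrary to (i).

Suppose that (\ref{tight}) fails. Along a subsequence we have $\tau_\nu(\eps_\nu)\ge5\eta>0$ with $\eps_\nu\to0$. For any indices $j=j_\nu$ put
\[ v_i^\pm=\min\bigl(1,\eps_\nu(i-j)_\pm\bigr). \]
An admissible $u$ satisfies $|u_i-u_j|\le v_i^++v_i^-$. Applying (\ref{pos}) to $v^++v^-\pm(u-u_j)$ we obtain
\[ Lv^++Lv^-\ge5\eta-o(1). \]
Now $v^-=0$ for $j=0$ and $v^+=0$ for $j=N$, while $Lv^\pm$ change by $O(\eps_\nu)$ when $j$ increases by one. So for large $\nu$ we can choose $j$ with
\begin{equation}\label{both}
Lv^+\ge2\eta,\qquad Lv^-\ge2\eta .
\end{equation}

Apply Lemma~\ref{lem:steer} to $u=v^++v^-$ and these indices, and keep the $\nu$ satisfying (\ref{steer}). Since $u_j=0$, we have $p_j=\min F(x_j)$. Let $f=f^\nu$ be any chains; they are slow because $F$ is continuous. On the line, if $y\ge y'$, then every projection of $y$ is at least the smallest projection of $y'$. So if $f$ is generated at an index $\le j$, then $f_i\ge p_i$ for all $i\ge j$. Hence $(f-v^+)_-\le|p-u|$, and by (\ref{steer}), (\ref{pos}) and (\ref{both}),
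\[ Lf=Lv^++L(f-v^+)_+-L(f-v^+)_-\ge\eta-o(1). \]
If $f$ is generated at an index $>j$, use $v^-$ instead. Thus $A_\nu^M(F,x)$ stays away from the point $0\in F(x)$, which contradicts (i).
\end{proof}

For a positive operator $\tau(\eps)=\min_j\sum_ic_i\min(1,\eps|i-j|)$, and the criterion takes a simple form.

\begin{corol}
Let $A_\nu$ be positive operators with $|\chi_\nu|\to0$ which converge at $x$ for all continuous real functions. Their metric analogues converge at $x$ for all continuous SVFs if and only if for each $\eta>0$ there is $m$ such that, for all large $\nu$, some block of at most $m$ consecutive coefficients $c_i(x)$ has sum at least $1-\eta$.
\end{corol}

\begin{remark}\label{rem:wide}
In later work, for instance \cite{BDFM23,DLM}, a chain is any vector whose consecutive entries form metric pairs. For $n\ge2$, Theorems~\ref{thm:main} and~\ref{thm:crit} hold with this wider definition as well. Only Step~3 and the last paragraph of the preceding proof need to be changed.

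Fold the line onto the two nonnegative coordinate half-axes by
\[ \Phi_s(y)=\bigl((y-s)_-,(y-s)_+\bigr). \]
The distance $|\Phi_s(y)-\Phi_s(z)|$ lies between $|y-z|/\sqrt2$ and $|y-z|$, and it increases as $z$ moves away from $y$. The gaps in Section~\ref{sec:chains} extend twice as far behind the pushed point as ahead of it. So they still push it to the same place after folding.

In Step~3, take $r_i=w_i$ if the relevant coefficient ($P_i$ for $i<j$, $Q_i$ for $i\ge j$) is positive, and $r_i=0$ otherwise. Then $\Phi_{p_j}(p)$ is a chain of the sets $\Phi_{p_j}(G_l)$. The coordinates of $L\Phi_{p_j}(p)$ are at least $U_j$ and $V_j$, and by (\ref{test}) this point is within $3\eps$ of the axes. This gives (\ref{light}).

After (\ref{both}), run the construction of Lemma~\ref{lem:steer} for $u=(1+v^+-v^-)/2$ with tolerance $\eta/2$. Fold all sets by $\Phi_{1/2}$, and use any planar projection at the nodes in $O\cup Z$. Then both coordinates of $L\Phi_{1/2}(p)$ are at least $\eta/2$, whereas the image at $x$ lies on the axes.
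\end{remark}

\section{Set-valued functions with convex images}\label{sec:convex}

In this section the nodes form a uniform partition of $[a,b]$ with step $h$. For integers $k\ge0$ and real $m\ge1$ put
\[ b_k=\omega(2^kh),\qquad \epsilon_k=2^{-k/2}b_k,\qquad D(m)=\Bigl(m\sum_{2^k\le m}\epsilon_k^2\Bigr)^{1/2}. \]
Since $b_{k+1}\le2b_k$, we have $D(2m)^2\le6D(m)^2$. Consequently, for $t,m\ge1$,
\begin{equation}\label{growth}
\omega(th)\le2D(t),\qquad D(t)\le4(1+t^2/m^2)D(m).
\end{equation}

A chain of general sets can travel a distance of order $m\,\omega(h)$ in $m$ steps. We show that for convex sets the correct order is $D(m)$. Successive projections on convex sets form Moreau's catching-up scheme \cite{Moreau}. Estimates for it without bounded variation usually assume a nonempty interior, as in \cite{CMR}; here none is needed. The dyadic summation in the proof is Young's \cite{Young}.

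We need one known fact \cite[Section~9.4]{AF}. For $y\in\R^n$ and a compact convex set $X$, consider the Steiner point of the intersection of $X$ with the closed ball of radius $2\dist(y,X)$ about $y$. This point belongs to $X$, equals $y$ if $y\in X$, and is a Lipschitz function of $X$ with constant $\lambda=5n$.

\begin{lemma}\label{lem:drift}
Let $X_0,\dots,X_m\in K(\R^n)$ be convex, with $\haus(X_i,X_l)\le\omega(|i-l|h)$. Every chain $f$ generated at $0$ satisfies $|f_m-f_0|\le C_nD(m)$.
\end{lemma}
\begin{proof}
Repeating the last set, we may assume that $m=2^q$. Put $\Omega=\sum_{k\le q}\epsilon_k^2$. The letters $I,J$ denote dyadic intervals of integers in $(0,m]$. For $J=(s,t]$ write $d_J=f_t-f_s$ and $\omega_J=\omega(|J|h)$. Define
\[ \Theta=\max_I\frac1{|I|}\sum_{J\subset I}\omega_J|d_J| . \]
We shall prove that $\Theta\le C_n\Omega$.

By a selection we mean a vector $z$ with $z_i\in X_i$ and $|z_i-z_l|\le\lambda\omega(|i-l|h)$. By the fact quoted above, a selection passes through each point of each $X_i$. For a selection $z$ and $J=(s,t]$ put
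\[ \mu_z(J)=\sum_{i\in J}\Bigl\langle f_i-f_{i-1},\,z_i-\frac{f_{i-1}+f_i}2\Bigr\rangle,\qquad
\phi_z(J)=\Bigl\langle d_J,\,z_t-\frac{f_s+f_t}2\Bigr\rangle . \]
Each term of $\mu_z$ is nonnegative, because $f_i$ is the projection of $f_{i-1}$ on the convex set $X_i$. The difference
\[ R(J)=\mu_z(J)-\phi_z(J)=\sum_{i\in J}\langle f_i-f_{i-1},z_i-z_t\rangle \]
vanishes if $|J|=1$. If $J'=(s,r]$ and $J''=(r,t]$ are the halves of $J$, then $R(J)=R(J')+R(J'')+\langle d_{J'},z_r-z_t\rangle$. By induction $|R(J)|\le\lambda\sum_{J'\subsetneq J}\omega_{J'}|d_{J'}|$, so
\begin{equation}\label{sew}
|\mu_z(J)-\phi_z(J)|\le\lambda\Theta|J| .
\end{equation}

Fix $I=(s,t]$, and take selections $y,z$ with $y_t=f_t$ and $z_s=f_s$. Then
\[ \phi_y(I)+\phi_z(I)=\langle d_I,z_t-z_s\rangle\le\lambda\Theta|I|, \]
and (\ref{sew}) gives $\mu_y(I)\le3\lambda\Theta|I|$. Let $J\subset I$ have right endpoint $r$. Since $|y_r-z_r-d_I|\le2\lambda\omega_I$,
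\begin{equation}\label{inner}
\langle d_J,d_I\rangle-2\lambda\omega_I|d_J|\le\phi_y(J)-\phi_z(J)\le\mu_y(J)+2\lambda\Theta|J| .
\end{equation}

Call $I$ long if $|d_I|>8\lambda\omega_I$. Divide the long intervals into at most $C_n$ classes according to the direction of $d_I$, so that $\langle d_I,d_J\rangle\ge\frac12|d_I||d_J|$ within each class. If $J\subset I$ belong to one class $\mathcal C$, then the left side of (\ref{inner}) is at least $\frac14|d_I||d_J|$. Summing over the $J$ of one length gives
\begin{equation}\label{gram}
\sum_{J\in\mathcal C,\ J\subset I,\ |J|=2^k}|d_I||d_J|\le20\lambda\Theta|I|\qquad(I\in\mathcal C).
\end{equation}

Let $I_0$ attain the maximum defining $\Theta$. For $i\in I_0$ let $S_i$ be the sum of $\omega_J|d_J|/|J|$ over the $J\in\mathcal C$ with $i\in J\subset I_0$. Two dyadic intervals containing $i$ are nested. Hence, by (\ref{gram}),
\begin{align*}
\sum_{i\in I_0}S_i^2&\le2\sum_{\substack{I,J\in\mathcal C\\ J\subset I\subset I_0}}\frac{\omega_I\omega_J|d_I||d_J|}{|I|}
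\le40\lambda\Theta|I_0|\sum_{k\le l\le q}2^{-l}b_kb_l\\
&=40\lambda\Theta|I_0|\sum_{k\le l\le q}2^{-(l-k)/2}\epsilon_k\epsilon_l\le160\lambda\Theta\Omega|I_0| .
\end{align*}
By the Cauchy--Schwarz inequality, the class $\mathcal C$ contributes at most $(160\lambda\Theta\Omega)^{1/2}$ to $\Theta$. The intervals which are not long contribute at most $8\lambda\Omega$. Thus $\Theta\le C_n(\Omega+\sqrt{\Theta\Omega})$, and so $\Theta\le C_n\Omega$.

Finally take $I=(0,m]$. If $I$ is long, then (\ref{gram}) with $J=I$ gives $|d_I|^2\le20\lambda\Theta m$. If not, then $|d_I|^2\le64\lambda^2m\epsilon_q^2$. In both cases $|d_I|^2\le C_nm\Omega$.
\end{proof}

The bound is attained by segments in the plane. We drive their position and direction by a pair of conjugate lacunary sums, a classical device for showing the limits of Young's estimate.

\begin{lemma}\label{lem:segments}
There is an absolute constant $m_0$ with the following property. For $m\ge m_0$ there are $\ell\ge cD(m)$ and segments $X_0,X_1,\ldots\subset\R^2$ such that
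\[ \haus(X_i,X_l)\le C\omega(|i-l|h),\qquad \haus\bigl(X_i,[0,\ell]\times\{0\}\bigr)\le\ell/100, \]
and in every chain generated at $0$ the first coordinate of $f_i$ is at least $\ell/2$ for all $i\ge m$.
\end{lemma}
\begin{proof}
Let $\beta\in(0,1)$ be an absolute constant to be chosen, let $m_0=1/\beta$, and define $q$ by $2^q\le\beta m<2^{q+1}$. Put $\Omega=\sum_{k\le q}\epsilon_k^2$. Until $\beta$ is chosen, no constant depends on it.

Call $k\in[0,q]$ good if $\epsilon_l\le2^{|l-k|/4}\epsilon_k$ for all $l\in[0,q]$, and let $\sum'$ denote summation over good indices. For each $l$, an index $k$ maximizing $2^{-|k-l|/4}\epsilon_k$ is good and satisfies $\epsilon_l\le2^{-|k-l|/4}\epsilon_k$. Hence $\Omega\le C\sum'\epsilon_k^2$. For good $k<l$ we have $b_k\le2^{-(l-k)/4}b_l$ and $2^{-l}b_l\le2^{-(l-k)/4}2^{-k}b_k$. Summing two geometric series and using the concavity of $\omega$, we get
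\[ {\sum}'\,b_k\min(1,2^{-k}t)\le C\omega(th),\qquad t>0 . \]
Therefore the sequences
\[ u_i={\sum}'\,b_k\cos(2^{-k}i),\qquad v_i={\sum}'\,b_k\sin(2^{-k}i) \]
satisfy $|u_i-u_l|+|v_i-v_l|\le C\omega(|i-l|h)$. They are bounded by $W=\sum'b_k\le Cb_q$.

With $\xi_k=2^{-k}$, the coefficient of $b_kb_l$ in the double sum for $u_i\Delta v_i$ is
\[ \sin(\xi_l/2)\bigl[\cos((\xi_l-\xi_k)i+\xi_l/2)+\cos((\xi_l+\xi_k)i+\xi_l/2)\bigr]. \]
Every nonzero frequency here has absolute value in $[\xi_l/2,2]$. So the sum of the corresponding term over any interval of $i$ is at most $\sin(\xi_l/2)/\sin(\xi_l/4)\le2$ in absolute value. It follows that
\begin{equation}\label{area}
\sum_{s\le i<t}u_i\Delta v_i\ge\gamma(t-s)-4W^2,\qquad \gamma=\tfrac12{\sum}'\,b_k^2\sin\xi_k\ge c\,\Omega .
\end{equation}

Since $(\Delta v_i)^2\le Cb_0^2\le C\gamma$, there is an absolute $\kappa\in(0,1]$ with $\kappa(\Delta v_i)^2\le\gamma/2$. Put $\ell^2=\kappa\gamma m/2$. Then $W^2\le C2^q\Omega\le C\beta\ell^2$, and we choose $\beta$ so that $W\le\ell/200$. By (\ref{growth}), $\ell\ge cD(m)$. With $\theta_i=\kappa v_i/\ell$, define
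\[ X_i=\{y(\cos\theta_i,\sin\theta_i)+u_i(-\sin\theta_i,\cos\theta_i):\ 0\le y\le\ell\}. \]
The point with parameter $y$ is within $2W$ of $(y,0)$, and $\haus(X_i,X_l)\le2|v_i-v_l|+|u_i-u_l|$. This gives the two bounds on Hausdorff distances.

Let $y_i$ be the parameter of $f_i$. Then $y_{i+1}$ is the point of $[0,\ell]$ nearest to $y_i\cos\Delta\theta_i+u_i\sin\Delta\theta_i$. The latter number is at least $y_i+u_i\Delta\theta_i-\ell(\Delta\theta_i)^2$. Hence
\[ y_{i+1}\ge\min(\ell,\,y_i+g_i),\qquad g_i=\frac\kappa\ell\Bigl(u_i\Delta v_i-\frac\gamma2\Bigr). \]
By (\ref{area}), $\sum_{s\le i<t}g_i\ge\ell(t-s)/m-10^{-4}\ell$. So for $t\ge m$,
\[ y_t\ge\min\Bigl(\sum_{i<t}g_i,\ \ell+\min_{1\le s\le t}\sum_{s\le i<t}g_i\Bigr)\ge(1-10^{-4})\ell . \]
Since $f_t$ is within $\ell/100$ of $(y_t,0)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $A$ be a positive operator on a uniform partition with step $h$, let $x_j$ be a node nearest to $x$, and let $m\ge1$. Denote by $E^{\rm co}$ the supremum of $\haus(A^M(F,x),F(x))$ over the $F\in H^\omega$ with convex images.
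\begin{itemize}
\item[\rm(a)] If $\sum_ic_i(x_i-x)^2\le m^2h^2$, then $E^{\rm co}\le C_nD(m)$.
\item[\rm(b)] If $n\ge2$, $m\ge m_0$, and both $\sum_{i\le j-m}c_i$ and $\sum_{i\ge j+m}c_i$ are at least $1/10$, then $E^{\rm co}\ge cD(m)$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Since $|i-j|h\le2|x_i-x|$, (\ref{growth}) gives
\[ S:=\sum_{i\ne j}c_iD(|i-j|)\le20D(m). \]
By Lemma~\ref{lem:drift}, each point of $F(x_j)$ generates a chain $f$ with $|Lf-f_j|\le C_nS$. Conversely, by convexity every chain satisfies
\[ \dist(Lf,F(x_j))\le\sum_ic_i\,\omega(|i-j|h)\le2S . \]
It remains to note that $\haus(F(x_j),F(x))\le\omega(h)\le D(m)$.

(b) Take the segments of Lemma~\ref{lem:segments}, and put $F(x_i)=X_{|i-j|}$ and $F(x)=X_0$. By Lemma~\ref{lem:ext}, $F$ extends to a member of $H^{C\omega}$ with convex images. On at least one side of $j$, any chain consists of successive projections starting from $f_j$. So the first coordinate of $Lf$ is at least $\ell/20-\ell/100$. But $F(x)$ contains a point with first coordinate at most $\ell/100$. The error is thus at least $3\ell/100$, and we divide $F$ by $C$.
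\end{proof}

The proof of (a) applies also to the wider chains of Remark~\ref{rem:wide}. Our lower bounds for convex images are proved only for Definition~\ref{def:chain}.

\section{Examples}\label{sec:examples}

We apply the results to the three families of operators considered in \cite{DFM}.

\subsection{Metric Bernstein operators}

The operator $B_N$ has nodes $x_i=i/N$ and coefficients $c_i(x)=\binom Ni x^i(1-x)^{N-i}$.

\begin{corol}\label{cor:bern}
Let $\sigma=\sqrt{Nx(1-x)}\ge1$. For every $n\ge1$,
\[ c\,\sigma\,\omega(1/N)\le\sup_{F\in H^\omega}\haus\bigl(B_N^M(F,x),F(x)\bigr)\le C\sigma\,\omega(1/N). \]
For $n\ge2$, the supremum over the $F\in H^\omega$ with convex images lies between $cD(\sigma)$ and $C_nD(\sigma)$, where
\[ D(\sigma)=\Bigl(\sigma\sum_{2^k\le\sigma}2^{-k}\omega(2^k/N)^2\Bigr)^{1/2}. \]
If $\sigma<1$, the upper bounds hold with $\sigma$ replaced by $1$.
\end{corol}
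\begin{proof}
Let $\xi$ be a binomial random variable with parameters $N,x$. Then $T_j=\omega(1/N)\,\mathbb E|\xi-j|$. Choosing $j$ nearest to $Nx$ gives $\Lambda\le(\sigma+2)\omega(1/N)$. Together with Theorem~\ref{thm:convex}(a) for $m=\max(\sigma,1)$, this proves the upper bounds.

For $\sigma\ge1$ we have $\mathbb E(\xi-Nx)^4\le3\sigma^4+\sigma^2\le4\sigma^4$. The Paley--Zygmund inequality gives $\mathbb P(|\xi-Nx|\ge\sigma/2)\ge1/8$. Hence $\mathbb E|\xi-j|\ge\frac12\mathbb E|\xi-Nx|\ge\sigma/32$ for all $j$, and Theorem~\ref{thm:main} gives the first lower bound.

A standard normal variable exceeds $1$ with probability greater than $0.15$. By the Berry--Esseen theorem, Theorem~\ref{thm:convex}(b) therefore applies with $m=\sigma$ once $\sigma$ exceeds an absolute constant. For the remaining $\sigma\ge1$, the single-valued function $\omega(|t-x|)$ has error at least $\frac18\omega(1/(2N))\ge cD(\sigma)$.
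\end{proof}

Taking $\omega(t)=t^\alpha$ we obtain the table in the Introduction. In particular $B_N^MF\to F$ uniformly if $F$ is H\"older with exponent $\alpha>1/2$, or if $\alpha>1/4$ and the images are convex. At the critical exponents convergence fails even for a single function. Recall that $F$ has bounded $p$-variation if the sums $\sum_i\haus(F(t_i),F(t_{i+1}))^p$ are bounded over all partitions.

\begin{propos}
In each of the following classes there is an $F$ for which $B_N^M(F,1/2)$ does not converge to $F(1/2)$:
\begin{itemize}
\item[\rm(i)] SVFs with images in $\R$ which are H\"older with exponent $1/2$ and have bounded $p$-variation for every $p>1$;
\item[\rm(ii)] SVFs with convex images in $\R^2$ which are H\"older with exponent $1/4$.
\end{itemize}
\end{propos}
\begin{proof}
Put $N_0=1$, $m_k=2^{k+1}N_{k-1}$ and $N_k=m_k^2$. The nodes of stage $k\ge1$ are the points $\frac12\pm l/N_k$ with $1\le l\le N_k/(2N_{k-1})$. Each is at distance at least $1/(2N_k)$ from $\frac12$ and from every other node of stage $\ge k$. Let $Z$ be the closed set consisting of all these nodes and $\frac12$.

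Suppose that $F(\frac12)=I$ and $\haus(F(t),I)\le3N_k^{-\alpha}$ at the nodes of stage $k$. Then $F$ is H\"older with exponent $\alpha$ on $Z$, and we extend it by Lemma~\ref{lem:ext}. By the central limit theorem, for large $k$ the nodes of stage $k$ with $l\ge m_k$ on either side of $\frac12$ carry weight at least $0.02$ in $B_{N_k}(\cdot,\frac12)$. On at least one side, any chain consists of successive projections starting at $\frac12$.

(i) Let $I=[0,1]$. At the nodes of stage $k$ with $l\le m_k$ put
\[ F=I\setminus\bigl((l-3)/m_k,\ l/m_k\bigr), \]
and put $F=I$ on the rest of $Z$. Successive projections starting at $\frac12$ are at least $l/m_k$ at the $l$-th node for $l\le m_k$. So they equal $1$ at the nodes of stage $k$ with $l\ge m_k$. All images lie in $I$. Hence $B_{N_k}^M(F,\frac12)\subset[0.02,1]$ for large $k$, while $0\in F(\frac12)$.

Each stage contributes at most $C$ to the variation of $F$. Replacing $F$ by $I$ for $|t-\frac12|<1/N_k$ gives an SVF of variation at most $Ck$ which is within $C2^{-k}$ of $F$. So in any partition at most $k2^k$ increments of $F$ exceed $3C2^{-k}$. Since $\sum_kk2^{k(1-p)}<\infty$, the $p$-variation is bounded for every $p>1$.

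(ii) Let $I=[0,1]\times\{0\}$. At the nodes of stage $k$ with odd $l<m_k$, let $F$ be $I$ rotated about $(1,0)$ through the angle $m_k^{-1/2}=N_k^{-1/4}$. Put $F=I$ on the rest of $Z$. The first $m_k$ projections starting at $\frac12$ multiply the distance to $(1,0)$ by $\cos^{m_k}(m_k^{-1/2})\le e^{-1/2}$. All images lie in the closed right half-plane. So for large $k$ all points of $B^M_{N_k}(F,\frac12)$ have first coordinate at least $0.02(1-e^{-1/2})$, while $(0,0)\in F(\frac12)$.
\end{proof}

\subsection{Metric Schoenberg operators}

Let $c_i$ be the normalized B-spline of order $m$ with knots $x_i,\dots,x_{i+m}$, where $\chi$ is continued increasingly beyond $x_N$. For $x\in[x_j,x_{j+1})$ with $j\ge m-1$, only $c_{j-m+1},\dots,c_j$ can be nonzero. They are nonnegative with sum $1$. So (\ref{upper}) gives, for every continuous $F$ and every partition, uniform or not,
\[ \haus\bigl(A^M(F,x),F(x)\bigr)\le m\,\omega(F,|\chi|),\qquad x\in[x_{m-1},x_N]. \]

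\subsection{Metric polynomial interpolants}

Let $I_N$ be the Lagrange interpolation operator at the $N+1$ zeros of the Chebyshev polynomial $\cos((N+1)\arccos x)$. Here cancellation in the sums $P_i,Q_i$ preserves the classical rate.

\begin{corol}
For every continuous $F:[-1,1]\to K(\R^n)$ and every $x\in[-1,1]$,
\[ \haus\bigl(I_N^M(F,x),F(x)\bigr)\le\Bigl(2+\frac2\pi\log(N+1)\Bigr)\,\omega\Bigl(F,\frac\pi{N+1}\Bigr). \]
In particular $I_N^MF\to F$ uniformly if $\omega(F,\delta)\log\delta\to0$ as $\delta\to0$.
\end{corol}
\begin{proof}
The error vanishes at the nodes. At any other $x$, the coefficients $c_i(x)$ are proportional to $(-1)^i\psi(x_i)$, where
\[ \psi(t)=\frac{\sqrt{1-t^2}}{t-x},\qquad \psi'(t)=\frac{xt-1}{(t-x)^2\sqrt{1-t^2}}<0 . \]
So on each side of $x$ the $c_i$ alternate in sign, and $|c_i|$ decreases as $x_i$ moves away from $x$. Let $x_j$ be the last node to the left of $x$, with $j=0$ if there is none. Then $|P_i|\le|c_i|$ for $i<j$, and $|Q_i|\le|c_{i+1}|$ for $i\ge j$. Both $|x-x_j|$ and $|\chi|$ are at most $\pi/(N+1)$. Now use (\ref{upper}) and the bound $\sum_i|c_i|\le1+\frac2\pi\log(N+1)$ for the Lebesgue function \cite[Chapter~1]{Rivlin}.
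\end{proof}

\end{document}
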